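\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem*{rp}{The recognition problem}
\newtheorem*{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\gs}{\mathfrak{s}}
\newcommand{\gsp}{\mathfrak{sp}}
\newcommand{\gsl}{\mathfrak{sl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\pa}{\partial}
\newcommand{\hook}{\mathbin{\lrcorner}}
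\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{The six-dimensional conformal geometry of third-order ODEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Godli\'nski and Nurowski associated a six-dimensional conformal structure of split signature with every third-order ODE considered modulo contact transformations, and showed that its holonomy lies in $\gsp(4,\R)\ltimes\R^5$. We characterize these structures by a pair of conformal Killing fields, give their Fefferman--Graham ambient metrics and obstruction tensors explicitly, and compute the holonomy exactly outside a special class of equations cubic in $y''$. We also describe the conformal maps between them. Generically such a map comes from a contact equivalence, but a linear equation and its adjoint always have isometric metrics.
\end{abstract}

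\maketitle
\tableofcontents

\section{Introduction}

In \cite{GN} Godli\'nski and Nurowski attach to every equation
\[ y'''=F(x,y,y',y''), \]
taken modulo contact transformations, a conformal structure $[g_F]$ of signature $(3,3)$ on a six-manifold $M_F$. The present paper is concerned with the following problem.

\begin{rp}
Decide which conformal structures are of the form $[g_F]$, and how much of the equation can be read off from them. Determine their holonomy and their ambient metrics.
\end{rp}

The contact geometry of third-order ODEs goes back to W\"unschmann and Chern \cite{Chern}, and its normal $\gsp(4,\R)$ Cartan connection to Sato and Yoshikawa \cite{SY}. There are two basic relative invariants, the W\"unschmann invariant $W$ and $F_{qqqq}$, where $q=y''$. If $W=0$ the solution space has a Lorentzian conformal structure. If $F_{qqqq}=0$ the jet space $J^1$ has a contact projective structure in the sense of Fox \cite{Fox}. The structure $[g_F]$, whose version for point transformations appeared in \cite{Nur}, needs neither condition. The main theorem of \cite{GN} on the interpretations of the Cartan connection shows that the normal conformal connection of $[g_F]$ takes values in $\gsp(4,\R)\ltimes\R^5$. It gives neither a converse nor a lower bound for the holonomy.

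Such questions have been answered for related constructions. Fefferman spaces of CR manifolds \cite{Fef} were characterized by Sparling and Graham \cite{Gra} through a null Killing field, and by \v Cap and Gover \cite{CG2} through a parallel endomorphism $\JJ$ of the tractor bundle with $\JJ^2=-1$. Their analogue for second-order ODEs is due to Nurowski and Sparling \cite{NS}. For the Patterson--Walker metrics of projective structures, a characterization and a Ricci-flat ambient metric were found by Hammerl, Sagerschnig, \v Silhan, Taghavi-Chabert and \v Z\'adn\'ik \cite{H1,H2}; see also \cite{H3}. The metric $g_F$ is of that kind when $F_{qqqq}=0$. Leistner and Lischewski \cite{LL} proved that a parallel skew endomorphism of the tractor bundle forces the obstruction tensor to have rank at most one.

Third-order ODEs belong to the degenerate case $\JJ^2=0$. Our starting point is that the ambient metric of $g_F$ is null-K\"ahler. The normal form of null-K\"ahler metrics, their Ricci tensor and the quantities $f$ and $H$ used below are taken from Dunajski \cite{Dun}; see also \cite{BS}. We solve the resulting equation of Pleba\'nski type by the iteration that Fefferman \cite{Fef} used for the complex Monge--Amp\`ere equation.

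\subsection{Results of the paper}

A conformal Killing field is called \emph{normal} if it hooks trivially into the Weyl tensor and into the two-form indices of the Cotton tensor.

\begin{theo}[Theorem \ref{th.char}]
A conformal structure $[g]$ of signature $(3,3)$ is locally that of a third-order ODE if and only if it has, locally, pointwise independent conformal Killing fields $\kk,\ee$ such that $\kk$ is null and normal and, with $\kappa=g(\kk,\cdot)$,
\[ [\kk,\ee]=\kk,\qquad \kappa\wedge d\kappa\neq0,\qquad \ee\hook(\kappa\wedge d\kappa)=0 . \]
\end{theo}

The holonomy condition alone is not sufficient (Example \ref{ex.notode}). The characterization follows from a normal form, valid in every dimension $4m-2\geq6$, for conformal structures with a parallel $\JJ$ of square zero and maximal rank.

\begin{theo}[Theorems \ref{th.ode} and \ref{th.hol}]
The ambient metric of $[g_F]$ is given by an explicit recursion in $F$. Its obstruction tensor has one component, a relative contact invariant $\cO_F$ which is a non-zero polynomial in the $10$-jet of $F$. If $F_{qqqq}\not\equiv0$, the holonomy algebra is
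\[ \gh_0\ltimes\R^5\quad\text{if } W\not\equiv0,\qquad\qquad \gh_0\quad\text{if } W\equiv0, \]
where $\gh_0$ is $\gsp(4,\R)$ or the stabilizer in it of a non-zero vector. In the second case $[g_F]$ contains a Ricci-flat metric on a dense open set. If $\cO_F\not\equiv0$, the holonomy algebra is exactly $\gsp(4,\R)\ltimes\R^5$.
\end{theo}

One would like $[g_F]$ to be a complete contact invariant. This is true generically and false in general.

\begin{theo}[Theorem \ref{th.rigid}]
Near generic points, $[g_F]$ determines
\begin{itemize}
\item[1.] the equation up to contact equivalence, if $W\neq0$ and $F_{qqqq}\neq0$;
\item[2.] the Lorentzian conformal structure of the solution space, if $W=0$;
\item[3.] the induced projective structure on $J^1$, if $F_{qqqq}=0$ and the equation is not linearizable;
\item[4.] the equation up to passing to the adjoint, if it is linear.
\end{itemize}
The equations $y'''+2xy'=0$ and $y'''+2xy'+2y=0$ have isometric metrics and are nowhere contact equivalent.
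\end{theo}

One part of the problem is left open. We do not list the holonomy algebras when $F$ is cubic in $q$ and the resulting binary cubic $W$ has a multiple root everywhere.

\subsection{Notation}

Everything is smooth and local. Products of one-forms are symmetric. As in \cite{GN} we put $p=y'$, $q=y''$ and
\begin{gather*}
\D_0=\pa_x+p\pa_y+q\pa_p,\qquad \D=\D_0+F\pa_q,\qquad K=\tfrac16\D F_q-\tfrac19F_q^2-\tfrac12F_p,\\
L=\tfrac13F_{qq}K-\tfrac13F_qK_q-K_p-\tfrac13F_{qy},\qquad W=\D K-\tfrac23F_qK+F_y,\\
\omega^1=dy-p\,dx,\qquad\omega^2=dp-q\,dx,\qquad\tilde\omega^3=dq-F\,dx-\tfrac13F_q\omega^2+K\omega^1 .
\end{gather*}
When $W=0$, Chern's Lorentzian structure is represented by $2\omega^1\tilde\omega^3-(\omega^2)^2$.

The manifold $M_F$ has coordinates $(x,y,p,s,w,\tau)$ with $s\neq0$ and $q=w/s$, and
\begin{equation}\label{e.gF}
\begin{aligned}
g_F={}&2\,dx\,dw-2\,dp\,ds-4\,\omega^1d\tau
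-s\Big(2F\,dx^2+\tfrac43F_q\,dx\,\omega^2+\tfrac13F_{qq}(\omega^2)^2\\
&-4K\,dx\,\omega^1-2K_q\,\omega^1\omega^2+2\big(L+\tfrac13W_q\big)(\omega^1)^2\Big).
\end{aligned}
\end{equation}
In \cite{GN} the metric is written as $2(\Omega_1-\Omega_3)\theta^2-2\Omega_2\theta^1+2\theta^4\theta^3$. In the fibre coordinates of \cite[Theorem 3.1]{GN} take $u_1=r^2$, $u_2=2r^2\tau$, $u_3=r^2s$ and $u_4=u_5=u_6=0$. This gauge transformation multiplies the expression by $u_3$, after adding $-ds/s$ to $\Omega_1-\Omega_3$ and $2\,d\tau/s$ to $\Omega_2$. The result is $r^2g_F$.

Changing the signs of $y,p,w$ turns $g_F$ into minus the metric of an equivalent equation, so the sign of a conformal factor does not matter. An equation polynomial in $q$ is regarded as defined for all $q$.

\section{Towards ambient metrics}

\subsection{Tractors on the bundle of metrics}

Let $Q\to M$ be the $\R_+$-bundle of metrics of a conformal manifold. It carries a tautological degenerate metric, homogeneous of degree two. We pull back to $Q$ the standard tractor bundle $\cT$, its metric $h$ and its normal connection $\nabla$, with curvature $R$. This changes neither the parallel sections nor the holonomy algebra. We use four known facts.

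\begin{itemize}
\item[(T1)] There is a canonical null section $T$ of $\cT$, annihilated by $R$. The map $\xi\mapsto\nabla_\xi T$ identifies $TQ$ with $T^\perp$, the generator of dilations with $T$, and the tautological metric with $h$ \cite{BEG,CG1}. Consequently $\nabla_\xi\eta-\nabla_\eta\xi=[\xi,\eta]$ for vector fields on $Q$.
\item[(T2)] Let $G$ be a metric on a manifold containing $Q$ as a hypersurface. Assume that $G$ is homogeneous of degree two, restricts to the tautological metric, and makes $G(T,\cdot)$ closed. Its Levi-Civita connection along $Q$ is the normal tractor connection if and only if $\Ric(G)$ vanishes on $TQ$ \cite{CG1}.
\item[(T3)] The map $\JJ\mapsto\JJ T$, followed by projection to $M$, is a bijection from parallel skew endomorphisms of $\cT$ to normal conformal Killing fields. These fields hook trivially into $R$ \cite{Gov,Cap}.
\item[(T4)] A non-zero parallel null section $I$ of $\cT$ gives a Ricci-flat metric, namely the section $|h(I,T)|=1$ of $Q$, wherever $h(I,T)\neq0$ \cite{BEG}.
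\end{itemize}

\subsection{Null-K\"ahler cones}

Let $V=\R^{2m}$, $m\geq2$, carry a symplectic form $\eps$, and define $\pi$ by $\pi^{AB}\eps_{BC}=\delta^A_C$. Orthogonal complements and adjoints in $V$ refer to $\eps$. We identify $\gsp(V)$ with quadratic forms and self-adjoint endomorphisms with two-forms. The trace-free self-adjoint endomorphisms form a module $\Lambda^2_0$, which is $\R^5$ for $m=2$.

On $V\times V$ we use coordinates $(z^A,v^A)$ with $z\neq0$, and put $\pa_A=\pa/\pa v^A$. Capital subscripts on $\Theta$ and $f$ denote $v$-derivatives, and $\Theta^C{}_{A\dots}=\pi^{CD}\Theta_{DA\dots}$. Let
\[ T=z^A\frac{\pa}{\pa z^A}+v^A\pa_A,\qquad \kk=z^A\pa_A,\qquad\ee=v^A\pa_A,\qquad\rho=\eps(z,v). \]
A \emph{potential} is a function $\Theta$ with $T\Theta=2\Theta$ and $\kk\Theta=0$. It is \emph{homogeneous} if also $\ee\Theta=3\Theta$. A potential defines
\begin{gather}
G=2\eps_{AB}\,dz^Adv^B+2\Theta_{AB}\,dz^Adz^B,\label{e.G}\\
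H_{AB}=\frac{\pa\Theta_B}{\pa z^A}-\frac{\pa\Theta_A}{\pa z^B}-\Theta^C{}_A\Theta_{CB},\qquad f=\tfrac12\pi^{AB}H_{AB}.\notag
\end{gather}
We write $\hat H^D{}_B=\pi^{DC}H_{BC}$. The fields $E_A=\pa/\pa z^A-\Theta^B{}_A\pa_B$ satisfy $G(E_A,E_B)=0$ and $G(E_A,\pa_B)=\eps_{AB}$. The next lemma is essentially contained in \cite{Dun}. We derive it in the form that we need.

\begin{lemma}\label{l.curv}
In the frame $(E_A,\pa_A)$ the Levi-Civita connection of $G$ is
\begin{equation}\label{e.conn}
\begin{pmatrix}\Gamma&0\\ \Sigma&\Gamma\end{pmatrix},\qquad \Gamma^C{}_B=\Theta^C{}_{BA}\,dz^A,\qquad\Sigma=\pa_A\hat H\,dz^A .
\end{equation}
Its curvature satisfies $R(\pa_A,\pa_B)=0$ and
\begin{gather}
R(\pa_A,E_B)=\begin{pmatrix}\Theta^{\cdot}{}_{\cdot AB}&0\\ \pa_A\pa_B\hat H&\Theta^{\cdot}{}_{\cdot AB}\end{pmatrix},\label{e.R1}\\
G(R(E_A,E_B)E_C,\pa_D)=-\pa_C\pa_DH_{AB},\label{e.R2}\\
\Ric=2f_{AB}\,dz^Adz^B.\notag
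\end{gather}
Moreover $\pa_{[A}H_{BC]}=0$, the functions $E_{[A}H_{BC]}$ do not depend on $v$, and $\kk H_{AB}=0$.
\end{lemma}

\begin{proof}
Differentiation gives $\pa_CH_{AB}=E_A\Theta_{BC}-E_B\Theta_{AC}$. This implies $\pa_{[A}H_{BC]}=0$. Since $z^C\Theta_{BC}=0$, it also implies $\kk H_{AB}=0$. The brackets are
\[ [\pa_B,E_A]=-\Theta^C{}_{AB}\pa_C,\qquad[E_A,E_B]=-\pi^{CD}(\pa_DH_{AB})\pa_C . \]
The connection \eqref{e.conn} is metric, because $\Gamma$ has values in $\gsp(V)$ and $\Sigma$ is self-adjoint. It is torsion-free by these brackets and $\pa_{[A}H_{BC]}=0$. Its matrix involves only the $dz^A$, which gives $R(\pa_A,\pa_B)=0$ and \eqref{e.R1}. Pair symmetry gives \eqref{e.R2}.

Taking traces, $\Ric(\pa_B,\cdot)=0$ and $\Ric(E_B,E_C)=\pi^{AD}\pa_A(\pa_BH_{CD}+\pa_CH_{BD})$. The trace of $\pa_{[A}H_{CD]}=0$ is $\pi^{AD}\pa_AH_{CD}=f_C$, whence the formula for $\Ric$.

Finally, $E_A$ preserves the Poisson structure $\pi$ of the fibres, and $[E_B,E_C]$ is, up to sign, the Hamiltonian field of $H_{BC}$. The Jacobi identity therefore says that the Hamiltonian field of $E_{[A}H_{BC]}$ vanishes.
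\end{proof}

The conditions on $\Theta$ give $\mathcal L_TG=2G$ and $G(T,\cdot)=d\rho$. Hence $Q=\{\rho=0\}$ is the bundle of metrics of a split conformal structure on $M=Q/\R_+$, of dimension $4m-2$. The endomorphism
\[ \JJ E_A=\pa_A,\qquad\JJ\pa_A=0 \]
is skew and parallel, and $\JJ T=\kk$. If $\Theta$ is homogeneous, then $\mathcal L_\ee G=G$ and $[\kk,\ee]=\kk$.

Along $Q$ we put $\cV=\ker\JJ$ and $\cS=\cT/\cV$. Both bundles are trivialized by $V$ and have the connection $d+\Gamma$. The fibres of $z\colon Q\to V$ are called \emph{leaves}. They are open subsets of $z^\perp$, and \eqref{e.conn} vanishes on them. Some $\pa_C$ is transverse to $Q$, so $R(c^A\pa_A,E_B)$ is a value of the curvature along $Q$ for every $c\in z^\perp$ and every $B$. The image of $T$ in $\cS$ is $z$, and $\nabla z=dz$ is surjective. Hence
\begin{equation}\label{e.star}
\text{\emph{on no open set does $z$ lie in a proper parallel subbundle of $\cS$.}}
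\end{equation}

\subsection{The ambient metric}

\begin{theorem}\label{th.amb}
Every potential agrees along $Q$ with a potential $\Theta$ for which $f=O(\rho^{2m})$. For $1\leq k\leq2m$, the condition $f=O(\rho^k)$ and the values along $Q$ determine $\Theta$ modulo $O(\rho^{k+1})$.

If $f=\cO\rho^{2m}$, then $G$ is a Fefferman--Graham ambient metric, and the obstruction tensor is a non-zero constant multiple of $\cO\,\eps(z,dz)^2$. The conformal holonomy lies in $\gsp(V)\ltimes\Lambda^2_0$.
\end{theorem}

\begin{proof}
The linear part of $f$ is $\Box\Theta$, where $\Box=\pi^{AB}\pa^2/\pa z^A\pa v^B$. One has $\Box(\rho\phi)=\rho\,\Box\phi-(2m+T)\phi$. If $\rho^k\phi$ is a potential, then $T\phi=(2-2k)\phi$, and so
\[ \Box(\rho^k\phi)=\rho^k\,\Box\phi-k(2m+1-k)\rho^{k-1}\phi . \]
The Hessian $\Theta_{AB}$ has $z$ in its kernel. In a symplectic basis beginning with $z$ one sees that the quadratic part of $f$ depends only on the restriction of the Hessian to $z^\perp$. Derivatives along $z^\perp$ annihilate $\rho$. Thus adding $\rho^k\phi$ to $\Theta$ changes $f$ by
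\begin{equation}\label{e.step}
-k(2m+1-k)\rho^{k-1}\phi+O(\rho^k).
\end{equation}
As $Tf=\kk f=0$, existence and uniqueness follow by induction on $k$.

By Lemma \ref{l.curv},
\[ \Ric=4m(2m-1)\,\cO\rho^{2m-2}\,\eps(z,dz)^2+O(\rho^{2m-1}). \]
Here $2m-2=\frac12\dim M-1$, and $\eps(z,dz)$ descends, up to scale, to a null one-form on $M$. So the leading coefficient is trace-free. These are the defining conditions for an ambient metric, and that coefficient is a constant multiple of the obstruction tensor \cite{FG}. By (T2), the normal tractor connection is \eqref{e.conn}. Finally $\operatorname{tr}\Sigma=2f_A\,dz^A$ vanishes along $Q$.
\end{proof}

\section{Ambient metric of a third-order ODE}

\subsection{The potential}

Let $m=2$ and $\eps=dz^0\wedge dz^3+dz^1\wedge dz^2$. The vectors
\[ U_0=(1,x,p,2y-xp),\quad U_1=(0,1,0,p),\quad U_2=(0,0,1,-x),\quad U_3=(0,0,0,1) \]
form a basis in which the non-zero pairings are $\eps(U_0,U_3)=\eps(U_1,U_2)=1$. From now on numerical subscripts on $H$ and $\Theta$ refer to this basis. Introduce coordinates by
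\begin{equation}\label{e.coord}
z=rU_0,\qquad v=r(\tau U_0+sU_1+wU_2+\sigma U_3).
\end{equation}
Then $\rho=r^2\sigma$, $\eps(z,dz)=2r^2\omega^1$ and $\kk=\pa_\tau$. Potentials are the functions $\Theta=r^2\vt(x,y,p,s,w,\sigma)$.

Put $\phi_0=-F/6$ and define, for $0\leq k\leq4$,
\begin{equation}\label{e.rec}
\begin{gathered}
\begin{aligned}
R_k={}&(3-k)\pa_p\phi_k-\D_0\pa_q\phi_k\\
&+\sum_{i+j=k}(2-i)\big((3-i)\phi_i\,\pa_q^2\phi_j-(2-j)\pa_q\phi_i\,\pa_q\phi_j\big),
\end{aligned}\\
\phi_{k+1}=\frac{R_k}{(k+1)(4-k)}\quad(k\leq3),\qquad\cO_F=R_4 .
\end{gathered}
\end{equation}

\begin{theorem}\label{th.ode}
For every third-order ODE, the homogeneous potential
\[ \Theta=r^2\sum_{k=0}^4\sigma^ks^{3-k}\phi_k(x,y,p,w/s) \]
defines by \eqref{e.G} an ambient metric of $[g_F]$. The obstruction tensor of $g_F$ is a non-zero constant multiple of $s^{-2}\cO_F\,(\omega^1)^2$.
\end{theorem}

\begin{proof}
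Differentiating \eqref{e.coord} gives
\begin{equation}\label{e.dzdv}
\begin{aligned}
dz&=z\,dr/r+r\big(U_1\,dx+U_2\,dp+2U_3\,\omega^1\big),\\
dv&=v\,dr/r+r\big(U_0\,d\tau+U_1(ds+\tau dx)+U_2(dw+\tau dp)\\
&\hspace{7em}+U_3(d\sigma+2\tau\omega^1+s\,dp-w\,dx)\big).
\end{aligned}
\end{equation}
Hence, for any potential,
\begin{equation}\label{e.GQ}
G|_Q=2r^2\big(dx\,dw-dp\,ds-2\omega^1d\tau+\vt''\big),
\end{equation}
where $\vt''$ is the Hessian of $\vt$ in $(s,w,\sigma)$ evaluated on $(dx,dp,2\omega^1)$.

Since $\kk H=0$, we may compute $H$ at $\tau=0$. There, by \eqref{e.dzdv}, the $z$-derivatives along $rU_0,\dots,rU_3$ at fixed $v$ are
\[ r\pa_r-s\pa_s-w\pa_w-\sigma\pa_\sigma,\qquad\pa_x+p\pa_y+w\pa_\sigma,\qquad\pa_p-s\pa_\sigma,\qquad\tfrac12\pa_y . \]
The linear part of $H$ is the exterior derivative, at fixed $v$, of
\[ \Theta_Adz^A=r^2(\vt_sdx+\vt_wdp+2\vt_\sigma\omega^1). \]
The quadratic part is $\Theta_{2A}\Theta_{1B}-\Theta_{1A}\Theta_{2B}$. Therefore
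\begin{equation}\label{e.H}
\begin{aligned}
H_{03}&=(2-s\pa_s-w\pa_w-\sigma\pa_\sigma)\vt_\sigma,\\
H_{12}&=(\pa_x+p\pa_y)\vt_w-\vt_{sp}+(2+s\pa_s+w\pa_w)\vt_\sigma-\vt_{ss}\vt_{ww}+\vt_{sw}^2,\\
H_{13}&=(\pa_x+p\pa_y+w\pa_\sigma)\vt_\sigma-\tfrac12\vt_{sy}+\vt_{sw}\vt_{s\sigma}-\vt_{ss}\vt_{w\sigma},\\
H_{23}&=(\pa_p-s\pa_\sigma)\vt_\sigma-\tfrac12\vt_{wy}+\vt_{ww}\vt_{s\sigma}-\vt_{sw}\vt_{w\sigma},
\end{aligned}
\end{equation}
and $f=-H_{03}-H_{12}$ equals
\begin{equation}\label{e.f}
f=\sigma\vt_{\sigma\sigma}-4\vt_\sigma+\vt_{sp}-(\pa_x+p\pa_y)\vt_w+\vt_{ss}\vt_{ww}-\vt_{sw}^2 .
\end{equation}

The Hessian of $s^n\phi(w/s)$, evaluated on $(dx,dp)$, is
\begin{equation}\label{e.hess}
s^{n-2}\big(n(n-1)\phi\,dx^2+2(n-1)\phi_q\,dx\,\omega^2+\phi_{qq}(\omega^2)^2\big).
\end{equation}
So for the potential of the theorem, the coefficient of $\sigma^ks^{2-k}$ in \eqref{e.f} is $R_k-(k+1)(4-k)\phi_{k+1}$, the last term being absent for $k=4$. Thus $f=\sigma^4s^{-2}\cO_F+O(\sigma^5)$.

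The first two steps of the recursion give $R_0=K$ and
\[ 4R_1=2K_p-\D K_q-\tfrac13F_{qq}K+\tfrac23F_qK_q=-3L-W_q . \]
Hence $\phi_1=K/4$ and $\phi_2=-(L+\frac13W_q)/8$. With these values, \eqref{e.GQ} and \eqref{e.hess} give $G|_Q=r^2g_F$. Now apply Theorem \ref{th.amb}.
\end{proof}

\begin{example}\label{ex.exp}
For $F=e^q$ one has $\phi_k=c_k\phi_0^{k+1}$ and $c_0=1$, and \eqref{e.rec} reads
\[ 4c_1=2,\qquad6c_2=18c_1,\qquad6c_3=54c_2+4c_1^2,\qquad4c_4=112c_3+18c_1c_2 . \]
Therefore $\cO_F=(192c_4+48c_1c_3)\phi_0^6=74448\,\phi_0^6$. In particular $\cO_F$ is a non-zero polynomial in the $10$-jet of $F$.
\end{example}

\subsection{Curvature}

Let $\Theta$ be the potential of Theorem \ref{th.ode}, and put $\cW=s^3W$. This is a function of degree three in $(s,w)$, and a binary cubic form when $F_{qqqq}\equiv0$.

\begin{lemma}\label{l.H}
\begin{itemize}
\item[i)] Along $Q$,
\[ H(z,\cdot)=0,\qquad H_{12}=0,\qquad H_{13}=\tfrac1{12}\cW_s,\qquad H_{23}=\tfrac1{12}\cW_w . \]
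Where $W\neq0$, the kernel of $H$ is a plane containing $z$ and contained in $z^\perp$.
\item[ii)] If $W\equiv0$, then $\Sigma=0$ along $Q$.
\item[iii)] The quadratic form $\Theta_{22CD}$ has $z$ in its kernel. On $z^\perp/\R z$ it is a non-zero multiple of $F_{qqqq}(dw-q\,ds)^2$. Where $F_{qqqq}\neq0$, the vectors tangent to a leaf which hook trivially into the curvature of $\cS$ form $\spn(\kk,\ee)$.
\item[iv)] If $F_{qqqq}\equiv0$, then $\Theta$ is a cubic polynomial in $v$ and $f=0$.
\end{itemize}
\end{lemma}

\begin{proof}
i) Homogeneity gives $z^A\pa\Theta_B/\pa z^A=-\Theta_B$, and $\kk\Theta=0$ gives $z^A\pa\Theta_A/\pa z^B=-\Theta_B$. Hence $H(z,\cdot)=0$ everywhere, and $H_{12}=-f=O(\sigma^4)$. The identity $\pa_{[A}H_{BC]}=0$ now gives
\begin{equation}\label{e.closed}
\pa_sH_{23}-\pa_wH_{13}=O(\sigma^3).
\end{equation}
By \eqref{e.H}, at $\sigma=0$,
\[ sH_{13}+wH_{23}=s^3\big(\D_0\phi_1-\tfrac32\pa_y\phi_0+4\phi_1\pa_q\phi_0-6\phi_0\pa_q\phi_1\big)=\tfrac14\cW . \]
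A closed one-form in $(s,w)$ with coefficients of degree two is one third of the differential of its contraction with $(s,w)$. This proves i).

ii) By i), $H=\sigma H'$. The functions $E_{[A}H_{BC]}$ are independent of $v$ and have degree two in $v$, so they vanish. Since $E_A\rho=\eps_{AB}v^B$, this gives $\eps(\cdot,v)\wedge H'=0$ along $Q$, and in particular $sH'_{13}+wH'_{23}=0$. By \eqref{e.closed}, the form $H'_{13}ds+H'_{23}dw$ is closed along each leaf. Its coefficients have degree one, so it vanishes. Thus $H=O(\sigma^2)$.

iii) The first two claims follow from $\kk\Theta=0$ and \eqref{e.hess}. By \eqref{e.R1}, the field $c^A\pa_A$ hooks trivially into the curvature of $\cS$ exactly when $c^A\Theta_{ABCD}=0$. This holds for $c=z$ and $c=v$. For $c\in z^\perp$, the formula for $\Theta_{22CD}$ shows that it forces $c\in\spn(z,v)$.

iv) By \eqref{e.f} and induction, each $s^{3-k}\phi_k$ is a polynomial in $(s,w)$, and so is $s^{-2}\cO_F$. Those of negative degree vanish. Then $f$ is a quadratic polynomial in $(s,w,\sigma)$ which is $O(\sigma^4)$, so $f=0$.
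\end{proof}

If $F_{qqqq}\equiv0$, then $\Gamma$ depends only on $z$. It is a dilation invariant torsion-free connection on an open cone in $V$, with $\nabla z=dz$. Its geodesics therefore project to those of a projective structure on $J^1$, which we call the \emph{induced projective structure}; compare \cite{Fox}. With $v=\dot z$ the geodesic equation is $\dot v^C=-2\pi^{CD}\Theta_D$. By \eqref{e.dzdv} it preserves $\sigma=0$, and there it gives $\dot q=-6\vt/s^2=F\dot x$. So the geodesics tangent to the contact distribution are the solutions of the ODE.

\begin{remark}\label{r.O}
The invariant $\cO_F$ vanishes in each of the following cases.
\begin{itemize}
\item If $F_{qqqq}\equiv0$, by Lemma \ref{l.H} iv). This agrees with \cite{H2}.
\item If $K\equiv0$, because then \eqref{e.rec} gives $\phi_k=0$ for all $k\geq1$.
\item If $W\equiv0$. Then $\Sigma=0$, so there are three independent normal conformal Killing fields. By \cite{LL}, two such fields force the obstruction tensor to vanish.
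\end{itemize}
\end{remark}

\section{Conformal geometries which come from ODEs}

\subsection{Normal form in dimension $4m-2$}

\begin{theorem}\label{th.nf}
Let a conformal structure of signature $(2m-1,2m-1)$, $m\geq2$, have a parallel skew endomorphism $\JJ$ of $\cT$ with $\JJ^2=0$ and rank $2m$. Work near a point where $\kk=\JJ T\neq0$.
\begin{itemize}
\item[i)] The data $(\cT,h,\nabla,\JJ)$ are those induced along $Q$ by a potential with $f_{AB}|_Q=0$. Conversely, every such potential gives such data.
\item[ii)] Let $\ee$ be a conformal Killing field tangent to the projection of $\ker\JJ\cap TQ$, with $[\kk,\ee]=\kk$. Then $v$ can be chosen so that $\ee=v^A\pa_A$ and the conformal structure is that of a homogeneous potential with $f=O(\rho^2)$.
\end{itemize}
For $z$ one may take any coordinates on the space of leaves which are homogeneous of degree one and satisfy $h(T,\JJ\,\cdot)=\eps(z,dz)$.
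\end{theorem}

\begin{proof}
The converse in i) is Lemma \ref{l.curv} together with (T2).

\emph{Step 1: the base.} The bundle $\cV=\ker\JJ=\im\JJ$ is parallel and equals its orthogonal complement. Since $T\notin\cV$, we have $\cT=\cV+TQ$. The one-form $\lambda=h(T,\JJ\,\cdot)$ on $Q$ satisfies $d\lambda(\xi,\eta)=2h(\xi,\JJ\eta)$, by (T1). The kernel of $d\lambda$ is $\cV\cap TQ$. This distribution is therefore integrable, and $\lambda$ descends to its leaf space, which is the symplectization of a contact manifold. The Darboux theorem gives coordinates $z$ as in the statement.

Extend $dz$ to $\cT$ with kernel $\cV$. This trivializes $\cS=\cT/\cV$. Through $\JJ$ it gives a frame $\pa_A$ of $\cV$ with
\begin{equation}\label{e.frame}
h(\xi,\pa_B)=\eps_{AB}\,dz^A(\xi).
\end{equation}
Both bundles have the connection $d+\Gamma$, with $\Gamma$ valued in $\gsp(V)$. From (T1) we get $\Gamma z=0$ and $\Gamma\wedge dz=0$. By Cartan's lemma $\Gamma^C{}_B=\pi^{CD}\Gamma_{DAB}\,dz^A$, where $\Gamma_{DAB}$ is totally symmetric and annihilates $z$. Also $\kk\Gamma_{DAB}=0$, because $\kk\hook R=0$.

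\emph{Step 2: the fibres.} The fields $c^A\pa_A$ with $c\in z^\perp$ are parallel along a leaf, so they commute. Flow along them from a dilation invariant local section. This gives a map $v\colon Q\to V$ of degree one, with $\eps(z,v)=0$ and $dv(c^A\pa_A)=c$. Thus $(z,v)$ identifies $Q$ with an open part of $\{\rho=0\}$.

Sending $\pa_A$ to $\pa/\pa v^A$ extends this to an identification of $\cT$ with $T(V\times V)|_Q$. By \eqref{e.frame},
\begin{equation}\label{e.hPhi}
h=2\eps_{AB}\,dz^Adv^B+2\Phi_{AB}\,dz^Adz^B
\end{equation}
for a symmetric $\Phi$ of degree zero. The forms $h(T,\cdot)$ and $d\rho$ agree on $TQ$ and on $\cV$, so $\Phi_{AB}z^B=0$.

\emph{Step 3: the connection.} Extend $\Phi$ off $Q$, and let $\nabla'$ be the Levi-Civita connection of the metric \eqref{e.hPhi}. The Koszul formula for three fields tangent to $Q$ holds for both $\nabla$ and $\nabla'$. Hence $\nabla_\xi\eta-\nabla'_\xi\eta=S(\xi,\eta)T$ for tangent $\xi,\eta$ and some bilinear form $S$. Pairing with $\pa_C$ gives
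\[ (\pa_C\Phi_{AB}-\Gamma_{CAB})\,dz^A(\xi)\,dz^B(\eta)=S(\xi,\eta)\,\pa_C\rho . \]
Therefore
\begin{equation}\label{e.dPhi}
c^C\pa_C\Phi_{AB}=c^C\Gamma_{CAB}\qquad\text{for }c\in z^\perp .
\end{equation}
If the extension satisfies $\pa_C\Phi_{AB}=\Gamma_{CAB}$ along $Q$ for every $C$, then $S=0$. In that case $\nabla=\nabla'$, since a skew endomorphism vanishing on a hyperplane is zero.

\emph{Step 4: the potential.} For each $z$ choose linear coordinates $(t^i,\rho)$ on $V/\R z$. The tensors $\Phi$ and $\Gamma$ live on this quotient and depend on $t$ only. By \eqref{e.dPhi} and the symmetry of $\Gamma$, we can solve
\[ \pa_i\pa_j\vt_0=\Phi_{ij},\qquad\pa_i\vt_1=\Phi_{i\rho},\qquad2\vt_2=\Phi_{\rho\rho},\qquad6\vt_3=\Gamma_{\rho\rho\rho} \]
for functions $\vt_k(z,t)$. We do this on a slice and extend by dilations. Then $\Theta=\sum\rho^k\vt_k$ is a potential with $\Theta_{AB}=\Phi_{AB}$ and $\Theta_{ABC}=\Gamma_{ABC}$ along $Q$. By Step 3 it induces $\nabla$, and by (T2) it has $f_{AB}|_Q=0$. This proves i).

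\emph{Step 5: homogeneity.} Lift $\ee$ to a field $c^A\pa_A$ tangent to the leaves. Then $\mathcal L_\ee h=\mu h$ on $TQ$ for some function $\mu$. Evaluate this on an arbitrary vector and a vector tangent to a leaf. By \eqref{e.hPhi}, we get $dc=\mu\,dv$ along the leaves. So $[\kk,\ee]=\mu\kk$, and $\mu=1$. Thus $c-v$ depends only on $z$, and we may take $c$ as the new $v$.

Now $\ee\Phi=\Phi$. In Step 4 we may therefore choose $\vt_0=\frac16\Phi_{ij}t^it^j$ and $\vt_1=\frac12\Phi_{i\rho}t^i$, so that $\vt_k$ has degree $3-k$ in $t$ for $k\leq2$. Write $f=f_0+\rho f_1+O(\rho^2)$. By \eqref{e.step}, $f_0$ and $f_1$ do not involve $\vt_3$, so they have degrees two and one in $t$. But $f_{AB}|_Q=0$ gives $\pa_i\pa_jf_0=0$ and $\pa_if_1=0$. Hence $f_0=f_1=0$, and $\vt_0+\rho\vt_1+\rho^2\vt_2$ is the required potential.
\end{proof}

\subsection{Characterization in dimension six}

\begin{theorem}\label{th.char}
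A conformal structure $[g]$ of signature $(3,3)$ is isomorphic near a point to some $[g_F]$ if and only if, near that point, there are pointwise independent conformal Killing fields $\kk,\ee$ such that
\begin{itemize}
\item[i)] $\kk$ is null and normal;
\item[ii)] $[\kk,\ee]=\kk$;
\item[iii)] $\kappa=g(\kk,\cdot)$ satisfies $\kappa\wedge d\kappa\neq0$ and $\ee\hook(\kappa\wedge d\kappa)=0$.
\end{itemize}
The triple $([g],\kk,\ee)$ determines the equation up to contact equivalence.
\end{theorem}

\begin{proof}
For $g_F$ take $\kk=\pa_\tau$ and $\ee=s\pa_s+w\pa_w+\tau\pa_\tau$. Then $\kappa=-2\omega^1$, and $\kk$ is normal by Theorem \ref{th.ode} and (T3).

Conversely, let $\JJ$ correspond to $\kk$ under (T3). As in the CR case \cite{CG2}, we first show that $\JJ^2$ is scalar. Differentiating $h(\JJ^2T,T)=0$ gives $\JJ^2T=cT$. The function $c$ is constant, being an eigenvalue of a parallel endomorphism. Differentiating again shows that $\JJ^2-c$ vanishes on $T^\perp$. If $\JJ^2-c$ were non-zero, its image $\R T$ would be parallel, which is false. So $\JJ^2=c$. By ii), the flow of $\ee$ consists of conformal maps which rescale $\JJ$ non-trivially. Hence $c=0$.

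The form $\lambda=h(T,\JJ\,\cdot)$ is a multiple of $\kappa$ and equals $\frac12T\hook d\lambda$. By iii), $d\lambda\wedge d\lambda\neq0$, so $\JJ$ has rank four. The kernel of $\kappa\wedge d\kappa$ is the projection of $\ker\JJ\cap TQ$. Thus Theorem \ref{th.nf} ii) applies.

In the coordinates \eqref{e.coord} we have $(s,w)\neq0$, since $\kk$ and $\ee$ are independent. We may choose $z$ so that $s\neq0$. Then $F=-6s^{-3}\vt|_{\sigma=0}$ is a function of $(x,y,p,w/s)$. By the uniqueness in Theorem \ref{th.amb}, our potential agrees with that of Theorem \ref{th.ode} modulo $O(\rho^3)$. So $[g]=[g_F]$.

It remains to recover the equation. The quotient of $M_F$ by $\spn(\kk,\ee)$ is $J^2$. The orthogonal complement of this plane is $\omega^1=\omega^2=0$, and on it $g_F=2s\,dx\,(dq-F\,dx)$. So the two null three-planes containing $\spn(\kk,\ee)$ project to the directions $\pa_q$ and $\D$. The first of them is the kernel of $\kappa\wedge d\kappa$. A diffeomorphism of $J^2$ preserving both directions descends to $J^1$ and preserves the contact planes, which the projections of $\D$ span. It is therefore a prolonged contact transformation taking solutions to solutions.
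\end{proof}

The proof uses only the plane $\spn(\kk,\ee)$ and the line $\R\kk$ to recover the equation. It also shows that a different choice of $z$ replaces $F$ by the transformed equation. We may thus change contact coordinates freely.

\begin{example}\label{ex.notode}
Apply Theorem \ref{th.amb} to $\vt|_{\sigma=0}=s^4+w^4$. The holonomy lies in $\gsp(4,\R)\ltimes\R^5$, and \eqref{e.f} gives $\vt=s^4+w^4+36s^2w^2\sigma+O(\sigma^2)$. Where $w\neq0$, the common kernel of the forms $\Theta_{ijCD}$, $i,j\in\{1,2\}$, is $\R z$.

By \eqref{e.R1}, the common kernel of the curvature is then $\spn(T,\kk)$. So every normal conformal Killing field is proportional to $\kk$, necessarily by a constant factor. Moreover, among the vectors tangent to a leaf only the multiples of $\kk$ hook trivially into the curvature of $\cS$. Since for an ODE $\ee$ does so as well, this structure comes from no ODE.
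\end{example}

\section{Conformal holonomy}

Let $\gh\subset\gsp(4,\R)\ltimes\R^5$ be the holonomy algebra of $[g_F]$ on a connected, simply connected open set. Its image $\gh_0$ in $\gsp(4,\R)$ is the holonomy algebra of $\cS$. For $0\neq I\in V$ let $\gs_I\cong\gsl(2,\R)\ltimes\mathfrak{heis}_3$ be the stabilizer of $I$.

The $\gs_I$-module $\R^5$ has a unique composition series, with factors of dimensions $2,1,2$. Its top quotient is $H\mapsto H(I,\cdot)|_{I^\perp}$, and it contains no non-zero invariant vector. The commutant of $\gs_I$ in $\operatorname{End}V$ is spanned by $1$ and $\eps(I,\cdot)I$.

\begin{theorem}\label{th.hol}
Suppose that $F_{qqqq}\not\equiv0$, or that $F_{qqqq}\equiv0$ and the cubic $\cW$ has three distinct complex roots at some point.
\begin{itemize}
\item[i)] Either $\gh_0=\gsp(4,\R)$ or $\gh_0=\gs_I$.
\item[ii)] If $W\not\equiv0$, then $\gh=\gh_0\ltimes\R^5$. If $W\equiv0$, then $\gh=\gh_0$.
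\item[iii)] If $K\equiv0$, then $\gh_0=\gs_I$ and $g_F$ is Ricci-flat. Conversely, if $\gh_0=\gs_I$, then near each point of a dense open set there are contact coordinates in which $K\equiv0$.
\end{itemize}
In particular, $\gh=\gsp(4,\R)\ltimes\R^5$ for every equation with $\cO_F\not\equiv0$.
\end{theorem}

\begin{proof}
i) We first show that, on an open set, $\gh_0\cap\gs_z$ maps onto $\gsl(z^\perp/\R z)$.

Suppose $F_{qqqq}\neq0$. Parallel transport along a leaf is trivial in our frame, so $\gh_0$ contains the forms $\Theta_{22CD}$ at all nearby points of the leaf. By Lemma \ref{l.H} iii), two values of $q$ give non-proportional nilpotent elements, and these generate $\gsl(2,\R)$.

In the cubic case, \eqref{e.R2} and Lemma \ref{l.H} i) give elements of $\gh_0\cap\gs_z$ whose images are multiples of the quadratic forms $\cW_s$ and $\cW_w$. These have no common root, so they lie in no Borel subalgebra and generate $\gsl(2,\R)$.

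By the Levi--Malcev theorem, $\gh_0$ contains $\gsp(V_2)$ for a symplectic plane $V_2\subset z^\perp$. Decomposing under this subalgebra,
\[ \gh_0=\gsp(V_2)\oplus(V_2\otimes Y)\oplus\mathfrak k,\qquad Y\subset V_2^\perp,\quad\mathfrak k\subset\gsp(V_2^\perp). \]
Taking brackets shows that $S^2Y\subset\mathfrak k$ and $\mathfrak kY\subset Y$. If $\dim Y=2$, then $\gh_0=\gsp(4,\R)$.

If $Y=0$, then $\cS$ is an orthogonal sum of two parallel plane bundles. At each point of our open set, the plane $V_2$ found there is one of them, so $z$ lies in the other. This contradicts \eqref{e.star}.

If $Y=\R I$, then $\gh_0$ contains $\gs_I$ and preserves $\R I$. A curvature endomorphism of $\cS$ annihilates $z$. If it multiplies $I$ by $c$, it follows that $c\,\eps(I,z)=0$. By \eqref{e.star}, $\eps(I,z)\neq0$ on a dense set. So the parallel line bundle defined by $I$ is flat, and $\gh_0=\gs_I$.

ii) The case $W\equiv0$ is Lemma \ref{l.H} ii). Otherwise, note that $v^BE_B$ is tangent to $Q$. By \eqref{e.R1} and homogeneity,
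\begin{equation}\label{e.Hhol}
R(\ee,v^BE_B)=\begin{pmatrix}0&0\\2\hat H&0\end{pmatrix}.
\end{equation}
Hence the $\gh_0$-module $\gh\cap\R^5$ contains $H$, which is non-zero where $W\neq0$. If $\gh_0=\gsp(4,\R)$, the module is all of $\R^5$ by irreducibility.

If $\gh_0=\gs_I$, take a point where $W\neq0$ and $\eps(I,z)\neq0$, and choose $c$ with $v+cz\in I^\perp$. By Lemma \ref{l.H} i), $H(I,v+cz)$ is a non-zero multiple of $W$. So $H$ has non-zero image in the top quotient and generates $\R^5$.

iii) If $K\equiv0$, then $\vt$ does not depend on $\sigma$. So $I=U_3$ is a parallel section of $\cS$, and $\JJ I$ is a parallel null tractor with $h(T,\JJ I)=r$. Now use i) and (T4).

Conversely, let $I$ be parallel. The function $\eps(z,I)$ has degree one, is constant on the leaves, and is non-zero on a dense open set. There, by the Darboux theorem for contact forms, we can choose coordinates \eqref{e.coord} with $r=|\eps(z,I)|$. Differentiating this equality gives $I=\pm U_3$. Hence $\Theta_{3AB}=0$ along $Q$. Contracting twice with $v$ gives $\phi_1=0$, that is, $K=0$.

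The last assertion follows from i)--iii) and Remark \ref{r.O}.
\end{proof}

By Example \ref{ex.exp}, the full algebra occurs for $y'''=e^{y''}$, and for all equations whose $10$-jet at some point lies outside a proper algebraic subset.

The algebra $\gs_I$ also occurs. Where $F\neq0$, the equation $K=0$ is of Cauchy--Kovalevskaya type in $q$. For its solutions, $F_{qqqq}$ at $q=0$ contains $\pa_x^3F_q$ with a non-zero coefficient, and $W=F_y$. So both can be controlled by the Cauchy data. For $W\equiv0$ the case $\gh_0=\gs_I$ is the familiar one of a Lorentzian three-manifold with a twistor spinor \cite{Baum}.

\section{ODEs with the same conformal geometry}

\subsection{Conformal maps}

The hypothesis of the next theorem holds near every point of a dense open subset of the domain of any conformal map.

\begin{theorem}\label{th.rigid}
Let $\Psi$ be a conformal diffeomorphism between connected, simply connected open subsets of $M_F$ and $M_{F'}$. Suppose that, for each equation, each of $W$ and $F_{qqqq}$ vanishes identically or nowhere on these sets. Then the same invariants vanish for both equations, and the following holds.
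\begin{itemize}
\item[I.] If $W\neq0$ and $F_{qqqq}\neq0$, then $\Psi$ locally covers a contact equivalence.
\item[II.] If $W=0$ and $F_{qqqq}\neq0$, then $\Psi$ locally covers a conformal map of the solution spaces.
\item[III.] If $W\neq0$ and $F_{qqqq}=0$, then one of the following holds:
\begin{itemize}
\item[a)] $\Psi$ locally covers an equivalence of the induced projective structures;
\item[b)] near each point of a dense open set, the two equations are contact equivalent to a linear equation and to its adjoint.
\end{itemize}
If $\cW$ is not everywhere the cube of a linear form, then a) holds, and the map of $J^1$ is a contact equivalence of the equations.
\item[IV.] If $W=F_{qqqq}=0$, both equations are contact equivalent to $y'''=0$.
\end{itemize}
\end{theorem}

We call these four cases the \emph{types} of an equation. Let $\mathcal J$ be the set of parallel skew endomorphisms of $\cT$ of square zero and rank four. It depends only on the conformal structure. In the frame $(E_A,\pa_A)$ of $F$, an element of $\mathcal J$ has the form
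\[ \JJ'=\begin{pmatrix}b&C\\A&-b^*\end{pmatrix},\qquad A=A^*,\quad C=C^*, \]
with blocks that are constant along the leaves.

\begin{lemma}\label{l.J}
\begin{itemize}
\item[i)] If $W\neq0$, then $C=0$, and $b$ is a parallel self-adjoint endomorphism of $\cS$ with $b^2=0$.
\item[ii)] In type I, $\mathcal J$ consists of the non-zero multiples of $\JJ$.
\item[iii)] In type II, $\cT=\cS\otimes\R^2$, and $\mathcal J$ consists of the $1\otimes j$ with $j\in\gsl(2,\R)$ non-zero and nilpotent.
\item[iv)] In type III, $A$ is parallel. If $\cW$ is not everywhere a cube, $\mathcal J$ consists of the non-zero multiples of $\JJ$.
\end{itemize}
\end{lemma}

\begin{proof}
i) The endomorphism $\JJ'$ commutes with \eqref{e.Hhol}. Hence $\hat HC=0$ and $\hat Hb=-b^*\hat H$. The block $C$ is a parallel map $\cV\to\cS$ of even rank. If $C\neq0$, its image is the plane $\ker H$, which contains $z$. This contradicts \eqref{e.star}. So $C=0$, and $b$ is parallel with $b^2=0$.

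Next, $\hat Hbz=0$, so $bz\in\ker H\subset z^\perp$. Differentiating $\eps(z,bz)=0$ shows that $z$ lies in the kernel of the symmetric part of $\eps(\cdot,b\,\cdot)$. By \eqref{e.star} that part vanishes, so $b=b^*$.

ii) By Theorem \ref{th.hol}, parallel self-adjoint endomorphisms of $\cS$ are scalar. So $b=0$. Then $A\colon\cS\to\cV$ is parallel, and hence scalar.

iii) Since $\Sigma=0$, we have $\cT=\cS\otimes\R^2$, and all blocks commute with $\gh_0\supset\gs_I$. Thus $\JJ'=c\,n\otimes1+1\otimes j$, where $n=\eps(I,\cdot)I$ and $j\in\gsl(2,\R)$. As $n\otimes1$ has rank two, $j\neq0$. Now $\JJ'^2=2c\,n\otimes j+1\otimes j^2=0$ gives $c=0$ and $j^2=0$.

iv) The lower left block of $\nabla\JJ'=0$ is $\nabla A+\Sigma b+b\Sigma=0$. The first term is independent of $v$, and the others are linear in $v$. So $\nabla A=0$.

Let $a$ be any parallel self-adjoint endomorphism of $\cS$. Then $az\in z^\perp$, and the curvature of $\cS$ annihilates $az$. By \eqref{e.R2} and Lemma \ref{l.H} i), the derivative of $\cW$ along $az$ vanishes. Where $\cW$ is not a cube, this forces $az\in\R z$. Then $a$ is scalar by \eqref{e.star}. Apply this to $b$ and to $A$.
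\end{proof}

\subsection{Proof of Theorem \ref{th.rigid}}

We identify the two open sets by $\Psi$, and let $\JJ'\in\mathcal J$ be the endomorphism belonging to $F'$.

\emph{Step 1: the types agree.} An equation of type IV is equivalent to $y'''=0$ \cite{Chern,GN}, whose metric is flat. In the other types the curvature is non-zero, by Lemma \ref{l.H} iii) and \eqref{e.Hhol}.

If $F$ is of type I, then $\JJ'$ is a multiple of $\JJ$, and the two equations have the same leaves and the same $\cS$. The leaves do not hook trivially into the curvature of $\cS$, so $F'$ is not of type III. As $\mathcal J$ spans a line, $F'$ is not of type II.

If $F$ is of type II, some element of $\mathcal J$ does not preserve $\ker\JJ'$. By Lemma \ref{l.J} i), $F'$ is then not of type I or III. By symmetry, the types agree in all cases.

\emph{Step 2: type I.} The fields $\kk$ of the two equations are proportional. By Lemma \ref{l.H} iii), the planes $\spn(\kk,\ee)$ coincide. The end of the proof of Theorem \ref{th.char} gives the contact equivalence.

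\emph{Step 3: type II.} Put $\delta v^B=dv^B+\Theta^B{}_Adz^A$. Along $Q$ we have $\eps(z,\delta v)=\eps(v,dz)$. Hence, for $j=\left(\begin{smallmatrix}\alpha&\gamma\\ \beta&-\alpha\end{smallmatrix}\right)$,
\[ h\big(T,(1\otimes j)\,\cdot\big)=\beta B_{11}-2\alpha B_{12}-\gamma B_{22}, \]
where, by \eqref{e.dzdv} and at $r=1$,
\begin{gather*}
B_{11}=\eps(z,dz)=2\omega^1,\qquad B_{12}=\eps(v,dz)=s\omega^2+2\tau\omega^1,\\
B_{22}=\eps(v,\delta v)=s^2\tilde\omega^3+2s\tau\omega^2+2\tau^2\omega^1 .
\end{gather*}
The common kernel of these three forms is tangent to the fibres over the solution space. Moreover
\[ B_{11}B_{22}-B_{12}^2=s^2\big(2\omega^1\tilde\omega^3-(\omega^2)^2\big). \]
The covector associated with $j$ is null for this Lorentzian metric exactly when $\det j=0$. So $\mathcal J$ determines both the fibration and the cone of null covectors on its base. This proves II.

\emph{Step 4: type III with $b=0$.} Now $\ker\JJ'=\ker\JJ$. The two equations have the same leaves, and the same connection $\Gamma$ on the space of leaves. So a) holds. If $\cW$ is not everywhere a cube, we are in this case and $\JJ'$ is a multiple of $\JJ$, by Lemma \ref{l.J} iv). Then the contact distributions agree, and so do the geodesics tangent to them.

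\emph{Step 5: type III with $b\neq0$, adapted coordinates.} The two-form $\nu=\eps(\cdot,b\,\cdot)$ is parallel and has rank two. Its kernel $\Pi=\ker b=\im b$ is Lagrangian. By \eqref{e.star}, the one-form $\nu(z,dz)$ is non-zero on a dense open set, and we work there. Its differential is $2\nu$, so by the Frobenius theorem it can be written as $r^2dx$, with $r$ of degree one and $x$ of degree zero.

Define $\omega^1$ by $\eps(z,dz)=2r^2\omega^1$. The condition $\nu\wedge\eps=0$ gives $dx\wedge d\omega^1=0$. Hence $d\omega^1=dx\wedge dp$ and $\omega^1=dy-p\,dx$ for some functions $p,y$. In the resulting coordinates \eqref{e.coord}, $\nu=dz^0\wedge dz^1$ and $\Pi=\spn(U_2,U_3)$.

As $\Gamma$ preserves $\Pi$, the component $\Theta_{ABC}$ vanishes when two indices lie in $\{2,3\}$. In particular $\phi_2=0$. As $\Gamma$ is trace-free on $V/\Pi$, also $\Theta_{12A}=0$. Therefore $F_q=0$. Then $K=-\frac12F_p$, and $\phi_2=0$ gives $K_p=0$. Thus
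\begin{equation}\label{e.class}
\begin{gathered}
F=F_0(x,y)-2K(x,y)\,p,\\
g_F=2\,dx\,dw-2\,dp\,ds-4\,\omega^1d\tau+s\,(4K\,dy-2F_0\,dx)\,dx .
\end{gathered}
\end{equation}

The equation $\JJ'^2=0$ says that $A$ commutes with $b$. So $A$ acts on the plane $V/\Pi$ as an endomorphism self-adjoint for $\nu$, that is, as a scalar $\alpha$. By duality it acts as $\alpha$ on $\Pi$ too. Then $\eps(\cdot,(A-\alpha)\,\cdot)$ is a multiple of $\nu$, so $A=\alpha+\beta b$. Since $A$ and $b$ are parallel, $\alpha$ and $\beta$ are constants.

We have $\delta v=dv+\Gamma v$ and $\nu(z,\Gamma v)=-\nu(\Gamma z,v)=0$. Using \eqref{e.dzdv},
\[ h(T,\JJ'\cdot)=\eps(z,A\,dz)-\nu(z,dv)+\nu(dz,v)=-r^2(dY-P\,dx), \]
where $Y=s-2\alpha y$ and $P=\beta-2\tau-2\alpha p$. After rescaling $\JJ'$, the functions $(r,x,Y,P)$ are therefore base coordinates of the form \eqref{e.coord} for $F'$.

\emph{Step 6: linearity.} Choose $\chi(x,y,Y)$ with $\chi_y=2(Y+2\alpha y)K$, and put
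\[ s'=-y,\qquad\tau'=p/2,\qquad w'=w-pP-\alpha p^2+\chi . \]
Substitution in \eqref{e.class} gives
\begin{equation}\label{e.dual}
\begin{aligned}
g_F={}&2\,dx\,dw'-2\,dP\,ds'-4(dY-P\,dx)\,d\tau'\\
&-2\chi_Y\,dx\,dY-2\big(\chi_x+(Y+2\alpha y)F_0\big)dx^2 .
\end{aligned}
\end{equation}
This is the form \eqref{e.hPhi} for $\JJ'$, with fibre coordinates $(s',w',\tau')$. Since $F'$ is of type III, its $\Gamma$ is constant along its leaves. By \eqref{e.dPhi}, the coefficients in the second line of \eqref{e.dual} are affine in $y$.

For the first coefficient this means $K_y=0$. For the second it then means
\[ 4\alpha(K_x+\pa_yF_0)+(Y+2\alpha y)\,\pa_y^2F_0=0 . \]
Here $x,y,Y$ are independent, and $K_x+\pa_yF_0=W\neq0$. So $\pa_y^2F_0=0$ and $\alpha=0$. Thus
\[ F=-2K(x)p+l(x)y+n(x) \]
is linear.

Take $\chi=2KYy$. The second line of \eqref{e.dual} becomes
\[ s'\big(4K\,dY+2(2K_x+l)Y\,dx\big)dx-2nY\,dx^2 . \]
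The last term is constant along the leaves of $F'$. By \eqref{e.dPhi}, it does not contribute to the cubic form $\Gamma_{ABC}v^Av^Bv^C$ on $z^\perp$, which determines $F'$. Comparing the other terms with \eqref{e.class}, we find that $F'$ is the equation
\[ Y'''=-2KY'-(2K_x+l)Y . \]
This is the adjoint of $y'''=-2Ky'+ly$, and the latter is equivalent to $F$. So b) holds, and the proof is complete. \qed

\subsection{The exceptions occur}

\begin{example}
For any functions $K(x)$ and $l(x)$, the map
\[ (x,y,p,s,w,\tau)\longmapsto\big(x,\ s,\ -2\tau,\ -y,\ w+2p\tau+2Ksy,\ p/2\big) \]
is, where $y\neq0$, an isometry from the metric of $y'''=-2Ky'+ly$ to the metric of its adjoint. This is \eqref{e.dual} with $\alpha=\beta=n=0$.

Take $K=x$ and $l=0$. The two equations are
\[ y'''+2xy'=0\qquad\text{and}\qquad y'''+2xy'+2y=0, \]
with $W=1$ and $W=-1$. For $W\neq0$, Chern's reduction \cite{Chern}, \cite[Section 3.7]{GN} provides a contact invariant function $\mathbf a$ and a contact invariant one-form $\theta^4$. When $W$ is constant and $F_q=0$, they are $\mathbf a=K/\sqrt[3]{W^2}$ and $\theta^4=\sqrt[3]W\,dx$. So $d\mathbf a=\theta^4$ for the first equation and $d\mathbf a=-\theta^4$ for the second. The equations are therefore nowhere contact equivalent, and $[g_F]$ is not a complete contact invariant.
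\end{example}

\begin{example}
For $F=F_0(x,y)$ and a constant $c\neq0$, the map $p\mapsto p+c$, $w\mapsto w-2c\tau$ is an isometry of \eqref{e.class}. It covers a transformation of $J^1$ which does not preserve the contact distribution. So the map in case III a) need not be a contact transformation.
\end{example}

\end{document}
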